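\documentclass[onecolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{physics}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cat}{\to_{\mathrm{c}}}
\newcommand{\TGR}{\mathcal{T}^{\text{GR}}_{\alpha,z}}

\begin{document}

\title{Complete measures and exact catalysis of quantum-state texture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many measures of quantum-state texture are known, among them a family $\TGR$ built from the $\alpha$-$z$ R\'enyi relative entropy. Each gives a necessary condition for converting one state into another. In this article we obtain necessary and sufficient conditions, for arbitrary mixed states in every finite dimension. First, using Ameur's theorem on Hilbert couples, we find a one-parameter family of measures that decides single-copy conversion, and we show that $\TGR$ is a valid measure exactly when $z\geqslant|1-\alpha|$. Second, as our main result, we characterize exact catalytic conversion by the positivity of one explicit function of the $\alpha$-$z$ quantities, and prove that it is equivalent to exact conversion of all sufficiently large numbers of copies. No rank, commutativity or genericity assumption is made. It follows that the extended $\alpha$-$z$ family determines the zero-error conversion rates and generates every additive measure on the states whose support contains the free state. Finally, we show that every impossible conversion is witnessed by measuring a single rank-one projector.
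\par\noindent
\textbf{keywords}: state texture, quantum resource theory, $\alpha$-$z$ R\'enyi relative entropy, catalysis, witness
\end{abstract}
\maketitle

\section{Introduction}

A quantum resource theory orders states by what can be made from them with a restricted set of operations \cite{chitambar}. A resource measure records part of this order, and a family of measures is called complete if it records all of it. Which family is complete depends on the task, since a conversion that is impossible for one copy may become possible for many copies, or with a catalyst that is returned unchanged. For pure-state entanglement, the exact conditions for catalysis were found by Klimesh and Turgut \cite{klimesh,turgut}. Few results of this kind are available for noncommuting mixed states.

The resource theory of quantum-state texture was introduced by Parisio in 2024 \cite{parisio}. A system with computational basis $\{\ket{j}\}_{j=1}^d$ has a single free state,
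\begin{align*}
f_1=\ket{f_1}\bra{f_1},\qquad \ket{f_1}=\frac{1}{\sqrt d}\sum_{j=1}^d\ket{j}.
\end{align*}
All our systems are finite-dimensional, and we use the symbol $f_1$ on each of them. The free state of a composite system is the product of the free states of its parts. A free operation is a completely positive trace-preserving map $\Phi$, possibly between different systems, with $\Phi(f_1)=f_1$. We write $\rho\to\sigma$ if $\Phi(\rho)=\sigma$ for some free $\Phi$. A texture measure is a function $\mathcal{T}$, which may take the value $+\infty$, with three properties \cite{parisio}:
\par\noindent
\textbf{(T1) Non-negativity:} $\mathcal{T}\geqslant0$ and $\mathcal{T}(f_1)=0$.
\par\noindent
\textbf{(T2) Monotonicity:} $\rho\to\sigma$ implies $\mathcal{T}(\rho)\geqslant\mathcal{T}(\sigma)$.
\par\noindent
\textbf{(T3) Convexity:} $\mathcal{T}$ is convex on the states of each system.

The first such measure was the rugosity $\mathcal{T}_{\text{SR}}(\rho)=-\ln\bra{f_1}\rho\ket{f_1}$ \cite{parisio}. Wang \textit{et al.} \cite{wang} added the trace distance and the fidelity measure $\mathcal{T}_{\text{F}}(\rho)=1-\bra{f_1}\rho\ket{f_1}$, among others. In 2025 there followed the weight measure $\mathcal{T}_{\text{w}}(\rho)=1-\max\{s:sf_1\leqslant\rho\}$ and measures based on Tsallis and sandwiched R\'enyi relative entropies, which are surveyed in \cite{chenlei}. In April 2026, Chen and Lei \cite{chenlei} unified several of these by proving that
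\begin{align*}
\TGR(\rho)=1-f_{\alpha,z}(f_1||\rho),\qquad f_{\alpha,z}(f_1||\rho)=\big(\bra{f_1}\rho^{\frac{1-\alpha}{z}}\ket{f_1}\big)^z,
\end{align*}
is a texture measure for $0<\alpha<1$ and $z\geqslant\max\{\alpha,1-\alpha\}$. Here $f_{\alpha,z}$ is the trace functional of the $\alpha$-$z$ R\'enyi relative entropy $D_{\alpha,z}=\frac{1}{\alpha-1}\ln f_{\alpha,z}$ \cite{audenaert}. They also introduced texture witnesses.

Less is known about sufficient conditions for conversion. In November 2026, de Leon \textit{et al.} \cite{deleon} used the fact that states orthogonal to $f_1$ can reach every state to rule out two proposed measures. In December 2026, Wang, Ma and Zhang \cite{distill} determined when a maximally textured state can be reached, and bounded the number of copies of other pure states that can be distilled. The same free operations had appeared earlier as Gibbs-preserving maps at zero temperature. There, Narasimhachar and Gour \cite{ng} found two monotones, equal to $\mathcal{T}_{\text{F}}$ and $\mathcal{T}_{\text{w}}$, which are complete for qubits and for conversions between pure states.

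Our question is also a case of the problem of mapping one pair of states to another, here $(f_1,\rho)$ to $(f_1,\sigma)$. For one copy this is a semidefinite feasibility problem \cite{gour}. The explicit criterion of Alberti and Uhlmann \cite{au} solves it for qubits but fails in general \cite{cjw}. For many copies, Mu \textit{et al.} \cite{mu} treated generic classical pairs. Verhagen \textit{et al.} \cite{verhagen} gave sufficient and almost necessary conditions, in terms of $\alpha$-$z$ relative entropies, for pairs of classical-quantum states with pure components. In August 2026, Rubboli \cite{rubboli} obtained rates and catalytic conditions for a commuting input pair. A general pair $(f_1,\rho)$ belongs to none of these classes. It also lies outside the recent description of additive R\'enyi divergences in \cite{additive}, which concerns pairs of full rank.

This article solves the single-copy, many-copy and catalytic conversion problems for texture. Section II gives a complete family of measures for one copy and the exact range of validity of $\TGR$. Section III proves the main result, Theorem~\ref{thm:main}, and derives from it the conversion rates and the classification of additive measures. Section IV constructs witnesses for impossible conversions, and Section V concludes.

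\section{A Complete Family of Texture Measures}

Let $\rho=\sum_\lambda\lambda P_\lambda$ be the spectral decomposition of a state, and let $X_\rho$ be the random variable that equals $\lambda$ with probability $w_\rho(\lambda)=\bra{f_1}P_\lambda\ket{f_1}$. Note that $X_{\rho\otimes\tau}$ is distributed as the product of independent copies of $X_\rho$ and $X_\tau$. For $t>0$ define
\begin{align*}
G_\rho(t)=\bra{f_1}(\rho+tI)^{-1}\ket{f_1},\qquad
K_\rho(t)=\E\frac{X_\rho}{X_\rho+t}=1-tG_\rho(t),\qquad
\mathcal{T}^{\text{K}}_t(\rho)=1-(1+t)K_\rho(t).
\end{align*}
In interpolation theory, $K_\rho$ is known as a quadratic $K$-functional. We need the finite-dimensional case of Ameur's theorem on such functionals \cite{ameur} (see also \cite[Sec.~2]{ameur2}).

\begin{lemma}[Ameur]\label{lem:ameur}
Let $A$ and $B$ be positive definite operators on $\mathcal{H}$ and $\mathcal{H}'$, respectively. Suppose that $\ket{y}\in\mathcal{H}$ and $\ket{x}\in\mathcal{H}'$ satisfy
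\begin{align*}
\bra{y}A(A+tI)^{-1}\ket{y}\leqslant\bra{x}B(B+tI)^{-1}\ket{x}\quad\text{for all }t>0.
\end{align*}
Then there is a linear map $T:\mathcal{H}'\to\mathcal{H}$ with $T\ket{x}=\ket{y}$, $T^\dagger T\leqslant I$ and $T^\dagger AT\leqslant B$.
\end{lemma}

This lemma supplies the difficult step of the next theorem. Our part is to turn the contraction $T$ into a free operation.

\begin{theorem}\label{thm:single}
Each $\mathcal{T}^{\text{K}}_t$ is a texture measure. For any states $\rho$ and $\sigma$, the following are equivalent:
\par\noindent
(1) $\rho\to\sigma$;
\par\noindent
(2) $\norm{sf_1-\rho}_{\operatorname{Tr}}\geqslant\norm{sf_1-\sigma}_{\operatorname{Tr}}$ for all $s>0$;
\par\noindent
(3) $\mathcal{T}^{\text{K}}_t(\rho)\geqslant\mathcal{T}^{\text{K}}_t(\sigma)$ for all $t>0$, that is, $K_\rho\leqslant K_\sigma$, or equivalently $G_\rho\geqslant G_\sigma$.
\end{theorem}

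\begin{proof}
\textbf{(1)$\Rightarrow$(2):} Channels contract the trace norm.
\par\noindent
\textbf{(2)$\Rightarrow$(3):} Let $E_\rho(s)$ be the trace of the positive part of $sf_1-\rho$. Since $\norm{sf_1-\rho}_{\operatorname{Tr}}=2E_\rho(s)-s+1$, condition (2) says that $E_\rho\geqslant E_\sigma$. The operator $sf_1-\rho$ has at most one positive eigenvalue, counted with multiplicity. Hence, for $t>0$,
\begin{align}\label{eq:EG}
E_\rho(s)\leqslant t\ \Leftrightarrow\ sf_1\leqslant\rho+tI\ \Leftrightarrow\ sG_\rho(t)\leqslant1.
\end{align}
Taking $s=1/G_\rho(t)$ gives $E_\sigma(s)\leqslant E_\rho(s)\leqslant t$, and therefore $G_\sigma(t)\leqslant G_\rho(t)$.
\par\noindent
\textbf{(3)$\Rightarrow$(1):} For $\varepsilon>0$ take $A=\rho+\varepsilon I$ and $B=\sigma+\varepsilon I$ in Lemma~\ref{lem:ameur}, with both vectors equal to $\ket{f_1}$. The hypothesis reads $1-tG_\rho(t+\varepsilon)\leqslant1-tG_\sigma(t+\varepsilon)$, which holds by (3). As $\varepsilon\to0$, the resulting contractions have a limit point $T$. It is a contraction with $T\ket{f_1}=\ket{f_1}$ and $T^\dagger\rho T\leqslant\sigma$. The vector $T^\dagger\ket{f_1}$ has norm at most one and inner product one with $\ket{f_1}$, so $T^\dagger\ket{f_1}=\ket{f_1}$.

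The positive semidefinite operator $\sigma-T^\dagger\rho T$ has trace $c=\operatorname{Tr}[(I-TT^\dagger)\rho]$, so it equals $c\,\omega$ for some state $\omega$. The map
\begin{align*}
\Phi(Y)=T^\dagger YT+\operatorname{Tr}[(I-TT^\dagger)Y]\,\omega
\end{align*}
is completely positive and trace-preserving, with $\Phi(f_1)=f_1$ and $\Phi(\rho)=\sigma$.

This also proves (T2) for $\mathcal{T}^{\text{K}}_t$. Property (T1) follows from $X_\rho\leqslant1$ and $X_{f_1}=1$, and (T3) from the operator convexity of the inverse \cite{bhatia}.
\end{proof}

Condition (2) is the Alberti--Uhlmann criterion, which is thus sufficient in every dimension when the first state of each pair is pure. In dimensions $d$ and $d'$, condition (3) asks whether one polynomial of degree at most $d+d'-2$, the numerator of $G_\rho-G_\sigma$, is non-negative for $t>0$.

\begin{example} Qubits and pure targets.
\par
For a qubit put $c=\mathcal{T}_{\text{F}}(\rho)$ and $v=\mathcal{T}_{\text{w}}(\rho)$. Then $G_\rho(t)=(t+c)/[t^2+t+c(1-v)]$. With primes referring to a second qubit state $\sigma$, the numerator of $G_\rho-G_\sigma$ is
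\begin{align*}
(c-c')t^2+(cv-c'v')t+cc'(v-v').
\end{align*}
It is non-negative for $t>0$ exactly when $c\geqslant c'$ and $v\geqslant v'$, which recovers the criterion of \cite{ng}.

In any dimension, $\sup_t(1+t)K_\rho(t)=\bra{f_1}\Pi_\rho\ket{f_1}$, where $\Pi_\rho$ is the support projector. For a pure state $\phi$, the function $(1+t)K_\phi(t)$ is constant. Hence $\rho\to\phi^{\otimes N}$ if and only if $\bra{f_1}\Pi_\rho\ket{f_1}\leqslant(\bra{f_1}\phi\ket{f_1})^N$, in agreement with the criterion of \cite{dfy} for pure output pairs. The distillation bound of \cite{distill} has $\rho$ in place of $\Pi_\rho$.
\end{example}

We now turn to the $\alpha$-$z$ family. Consider the power means
\begin{align*}
m_p(\rho)=(\E X_\rho^p)^{1/p}\quad(p\neq0),\qquad m_0(\rho)=\exp(\E\ln X_\rho),
\end{align*}
where $m_p(\rho)=0$ for $p\leqslant0$ if $\ket{f_1}$ is not in the support of $\rho$. They are continuous and non-decreasing in $p$, and multiplicative under tensor products. We put $\mathcal{R}_p=-\ln m_p$. Then
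\begin{align}\label{eq:az}
f_{\alpha,z}(f_1||\rho)=m_p(\rho)^{1-\alpha},\qquad D_{\alpha,z}(f_1||\rho)=\mathcal{R}_p(\rho),\qquad p=\frac{1-\alpha}{z}.
\end{align}
Moreover $\mathcal{T}_{\text{SR}}=\mathcal{R}_1$, $\mathcal{T}_{\text{F}}=1-m_1$ and $\mathcal{T}_{\text{w}}=1-m_{-1}$. The following properties are standard, and we include a short proof.

\begin{lemma}\label{lem:means}
For $p\in[-1,1]$, the function $m_p$ is concave and upper semicontinuous, and $\rho\to\sigma$ implies $m_p(\rho)\leqslant m_p(\sigma)$.
\end{lemma}

\begin{proof}
The same formulas define $m_p$ on positive definite matrices, where it is positive, continuous and homogeneous of degree one. The set $\{m_p\geqslant1\}$ is convex, because $x^p$ for $0<p\leqslant1$ and $\ln x$ are operator concave, and $x^p$ for $-1\leqslant p<0$ is operator convex \cite{bhatia}. The matrix $(A+B)/[m_p(A)+m_p(B)]$ is a convex combination of $A/m_p(A)$ and $B/m_p(B)$. Hence $m_p(A+B)\geqslant m_p(A)+m_p(B)$, and $m_p$ is concave. On states, $m_p(\rho)$ is the decreasing limit of $m_p(\rho+\varepsilon I)$ as $\varepsilon\downarrow0$, so it is concave and upper semicontinuous.

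For $0<q<1$, Euler's beta integral gives
\begin{align}\label{eq:beta}
\int_0^\infty t^{q-1}K_\rho(t)\,dt=\frac{\pi}{\sin\pi q}\,\E X_\rho^q,\qquad
\int_0^\infty t^{-q}G_\rho(t)\,dt=\frac{\pi}{\sin\pi q}\,\E X_\rho^{-q},
\end{align}
where both sides of the second identity may be infinite. Monotonicity for $0<|p|<1$ follows from Theorem~\ref{thm:single}, and for $p=0,\pm1$ by continuity in $p$.
\end{proof}

\begin{theorem}\label{thm:range}
Let $\alpha,z>0$ with $\alpha\neq1$. In any dimension $d\geqslant2$, the function
\begin{align*}
\TGR(\rho)=\big|1-f_{\alpha,z}(f_1||\rho)\big|
\end{align*}
is a texture measure if and only if $z\geqslant|1-\alpha|$.
\end{theorem}

\begin{proof}
The function $x\mapsto|1-x^{1-\alpha}|$ is convex and strictly decreasing on $[0,1]$, and vanishes at $1$. If $|p|\leqslant1$ in \eqref{eq:az}, then (T1)--(T3) follow from Lemma~\ref{lem:means}. If $|p|>1$, it suffices to find a free operation that decreases $m_p$. Let $\ket{f_\perp}$ be a unit vector orthogonal to $\ket{f_1}$, with projector $f_\perp$.

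For $p>1$, dephasing with respect to $\{f_1,I-f_1\}$ maps the pure state $(\ket{f_1}+\ket{f_\perp})/\sqrt2$ to $(f_1+f_\perp)/2$. This lowers $m_p$ from $2^{-1/p}$ to $1/2$.

For $p<-1$, take a positive definite state $\sigma$ that does not have $\ket{f_1}$ as an eigenvector. Put $x=m_{-1}(\sigma)$, so that $\sigma\geqslant xf_1$, and put $\rho=xf_1+(1-x)f_\perp$. Measuring $\{f_1,I-f_1\}$ and preparing $f_1$ or $(\sigma-xf_1)/(1-x)$, respectively, is a free operation that maps $\rho$ to $\sigma$. Since $X_\sigma$ is not constant, $m_p(\sigma)<m_{-1}(\sigma)=x=m_p(\rho)$.
\end{proof}

The parameters of \cite{chenlei} cover the values $0<p\leqslant1$. The additional information about conversions therefore lies in $-1\leqslant p<0$, that is, in $\alpha>1$.

\section{Catalysis and Completeness of the $\alpha$-$z$ Measures}

This section characterizes catalytic and many-copy conversion, and then draws the consequences for the $\alpha$-$z$ measures.

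\begin{definition}
We write $\rho\cat\sigma$ if $\rho\otimes\tau\to\sigma\otimes\tau$ for some finite-dimensional state $\tau$ with $\bra{f_1}\tau\ket{f_1}>0$. Such a state is called a \textbf{catalyst}.
\end{definition}

The overlap condition is needed to avoid a trivial notion. Without it one could have $K_{\rho\otimes\tau}=0$, and every conversion would be possible.

Define the entire function
\begin{align*}
Q_\rho(p)=\sum_{\lambda>0}w_\rho(\lambda)\lambda^p .
\end{align*}
This is $\bra{f_1}\rho^p\ket{f_1}$ with the power taken on the support, and it is multiplicative under tensor products. If $Q_\rho\equiv Q_\sigma$, then $X_\rho$ and $X_\sigma$ have the same distribution, and the two states are interconvertible by Theorem~\ref{thm:single}. Otherwise $Q_\sigma-Q_\rho$ is a nontrivial combination of some number $N$ of distinct functions $\lambda^p$. By the Vandermonde determinant, it cannot vanish at $N$ consecutive integers. We may therefore define
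\begin{align*}
a=\max\{k\in\mathbb{Z}:k\leqslant0,\ Q_\rho(k)\neq Q_\sigma(k)\},\qquad
b=\min\{k\in\mathbb{Z}:k\geqslant1,\ Q_\rho(k)\neq Q_\sigma(k)\},
\end{align*}
and
\begin{align*}
\Gamma(p)=\frac{\pi\,[Q_\sigma(p)-Q_\rho(p)]}{\sin\pi p}.
\end{align*}
The singularities at the integers $a<k<b$ are removable, with $\Gamma(k)=(-1)^k[Q_\sigma'(k)-Q_\rho'(k)]$. Thus $a$ and $b$ are the poles of $\Gamma$ nearest to $1/2$ on either side.

\begin{theorem}\label{thm:main}
Let $\rho$ and $\sigma$ be any states with $Q_\rho\not\equiv Q_\sigma$. The following are equivalent:
\par\noindent
(1) $\rho^{\otimes n}\to\sigma^{\otimes n}$ for all sufficiently large $n$;
\par\noindent
(2) $\rho^{\otimes n}\to\sigma^{\otimes n}$ for some $n\geqslant1$;
\par\noindent
(3) $\rho\cat\sigma$;
\par\noindent
(4) $\Gamma(p)>0$ for all $p\in(a,b)$.
\end{theorem}

Large deviations have been used to compare tensor powers in \cite{aubrun,mu}. The difficulty here is that $Q_\rho$ and $Q_\sigma$ may agree at several integers, and then the exponential rates of $K_{\rho^{\otimes n}}$ and $K_{\sigma^{\otimes n}}$ do not tell which is larger. We handle this by writing the difference in several ways. For an integer $k$ and a state $\omega$, let
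\begin{align*}
F_k(y)=\frac{y^{k+1}}{1+y},\qquad J_k(\omega,t)=\sum_{\lambda>0}w_\omega(\lambda)F_k(\lambda/t).
\end{align*}
Then $J_0(\omega,t)=K_\omega(t)$, and for $y>0$,
\begin{align}\label{eq:Fk}
\tfrac12\min\{y^k,y^{k+1}\}\leqslant F_k(y)\leqslant\min\{y^k,y^{k+1}\}.
\end{align}
Since $F_{k-1}(y)+F_k(y)=y^k$, we have $J_{k-1}(\omega^{\otimes n},t)+J_k(\omega^{\otimes n},t)=t^{-k}Q_\omega(k)^n$. For $a<k<b$, the right side is the same for $\omega=\rho$ and $\omega=\sigma$. Induction from $k=0$ in both directions gives
\begin{align}\label{eq:shift}
K_{\sigma^{\otimes n}}(t)-K_{\rho^{\otimes n}}(t)=(-1)^k\big[J_k(\sigma^{\otimes n},t)-J_k(\rho^{\otimes n},t)\big],\qquad a\leqslant k\leqslant b-1.
\end{align}
The next lemma, proved by Cram\'er's change of measure, estimates each term uniformly in $t$.

\begin{lemma}\label{lem:ld}
Let $Q_\omega\not\equiv0$ and $\varphi_\omega=\ln Q_\omega$. Suppose that the ratio of any two nonzero eigenvalues of $\omega$ is at most $e^\ell$. For $k\in\mathbb{Z}$ and $u\in\mathbb{R}$, put $M=\min_{p\in[k,k+1]}[\varphi_\omega(p)-pu]$. Then for every $n\geqslant1$,
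\begin{align*}
\tfrac12e^{nM-\ell\sqrt n/2}\leqslant J_k(\omega^{\otimes n},e^{nu})\leqslant e^{nM}.
\end{align*}
\end{lemma}

\begin{proof}
Let the minimum be attained at $q$. Let $Y_1,\dots,Y_n$ be independent, each equal to $\lambda>0$ with probability $w_\omega(\lambda)\lambda^q/Q_\omega(q)$, and put $S=\sum_i(\ln Y_i-u)$. Then
\begin{align*}
J_k(\omega^{\otimes n},e^{nu})=e^{nM}\,\E\big[e^{-qS}F_k(e^S)\big].
\end{align*}
By \eqref{eq:Fk}, the quantity in brackets lies between $\frac12e^{-h(S)}$ and $e^{-h(S)}$, where
\begin{align*}
h(x)=\max\{(q-k)x,\ (q-k-1)x\}.
\end{align*}
The function $h$ is non-negative, which gives the upper bound. It is also $1$-Lipschitz.

We have $\E S=n[\varphi_\omega'(q)-u]$. Since $q$ is a minimizer, $\E S=0$ if $k<q<k+1$, $\E S\geqslant0$ if $q=k$, and $\E S\leqslant0$ if $q=k+1$. In all three cases $h(\E S)=0$. Each $\ln Y_i$ lies in an interval of length $\ell$ and so has variance at most $\ell^2/4$. Therefore
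\begin{align*}
\E h(S)\leqslant\E|S-\E S|\leqslant\ell\sqrt n/2 .
\end{align*}
Jensen's inequality $\E e^{-h(S)}\geqslant e^{-\E h(S)}$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) is immediate.
\par\noindent
\textbf{(2)$\Rightarrow$(3):} We adapt the catalyst of Duan \textit{et al.} \cite{duan}. For $0\leqslant j\leqslant n-1$ let $\tau_j=\rho^{\otimes j}\otimes\sigma^{\otimes(n-1-j)}$. Put $\tau=U(\frac1n\bigoplus_j\tau_j)U^\dagger$, where the unitary $U$ maps $n^{-1/2}\bigoplus_j\ket{f_1}$ to $\ket{f_1}$. Then $X_\tau$ is distributed as $X_{\tau_j}/n$ with $j$ uniformly random. At least one of $\rho$ and $\sigma$ has positive overlap with $f_1$, so $\tau$ does too. A telescoping sum gives
\begin{align*}
K_{\sigma\otimes\tau}(t)-K_{\rho\otimes\tau}(t)
=\frac1n\sum_{j=0}^{n-1}\big[K_{\sigma\otimes\tau_j}(nt)-K_{\rho\otimes\tau_j}(nt)\big]
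=\frac1n\big[K_{\sigma^{\otimes n}}(nt)-K_{\rho^{\otimes n}}(nt)\big]\geqslant0 .
\end{align*}
Hence $\rho\otimes\tau\to\sigma\otimes\tau$ by Theorem~\ref{thm:single}.
\par\noindent
\textbf{(3)$\Rightarrow$(4):} Let $g=K_\sigma-K_\rho$. Use \eqref{eq:Fk} and \eqref{eq:shift} with $n=1$, first for $k=a$ and then for $k=b-1$. This gives $|g(t)|\leqslant C\min\{t^{-a},t^{-b}\}$ for a constant $C$. Thus $\int_0^\infty t^{p-1}g(t)\,dt$ converges absolutely and is holomorphic in the strip $a<\operatorname{Re}p<b$. By \eqref{eq:beta} it equals $\Gamma(p)$ for $0<p<1$, and hence throughout the strip.

If $\tau$ is a catalyst, the continuous function
\begin{align*}
g_\tau(t)=K_{\sigma\otimes\tau}(t)-K_{\rho\otimes\tau}(t)=\sum_{\lambda>0}w_\tau(\lambda)\,g(t/\lambda)
\end{align*}
is non-negative by Theorem~\ref{thm:single}, and
\begin{align*}
\int_0^\infty t^{p-1}g_\tau(t)\,dt=Q_\tau(p)\,\Gamma(p),\qquad a<p<b.
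\end{align*}
Here $Q_\tau(p)>0$ and $\Gamma\not\equiv0$, so $g_\tau\not\equiv0$. The integral is therefore strictly positive for every $p\in(a,b)$.
\par\noindent
\textbf{(4)$\Rightarrow$(1):} If $Q_\rho\equiv0$, then $K_{\rho^{\otimes n}}=0$ and Theorem~\ref{thm:single} applies for every $n$. The case $Q_\sigma\equiv0$ is excluded by $\Gamma(1/2)>0$. So we may define, on $[a,b]$,
\begin{align*}
H=\max\{\varphi_\rho,\varphi_\sigma\},\qquad L=\min\{\varphi_\rho,\varphi_\sigma\}.
\end{align*}
Condition (4) and the definition of $a$ and $b$ have two consequences:
\par\noindent
(i) On $[k,k+1]\subseteq[a,b]$, the pair $(H,L)$ equals $(\varphi_\sigma,\varphi_\rho)$ for even $k$ and $(\varphi_\rho,\varphi_\sigma)$ for odd $k$.
\par\noindent
(ii) If $H(p)=L(p)$, then $p$ is an integer with $a<p<b$, and $\varphi_\rho'(p)\neq\varphi_\sigma'(p)$.

For $u\in\mathbb{R}$ consider the gap
\begin{align*}
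\delta(u)=\min_{p\in[a,b]}[H(p)-pu]-\min_{p\in[a,b]}[L(p)-pu]\geqslant0 .
\end{align*}
Suppose that $\delta(u)=0$, and let $p_0$ attain the first minimum. Since $L\leqslant H$, it also attains the second, and $L(p_0)=H(p_0)$. Thus $p_0$ minimizes both $\varphi_\rho(p)-pu$ and $\varphi_\sigma(p)-pu$. By (ii) it is an interior point, so $\varphi_\rho'(p_0)=u=\varphi_\sigma'(p_0)$, which contradicts (ii). Hence $\delta(u)>0$ for all $u$.

The function $\delta$ is continuous. Since $H$ and $L$ are Lipschitz, both minima are attained at $b$ for large positive $u$, and at $a$ for large negative $u$. So $\delta$ is constant on each of these two half-lines, and $\delta_0=\inf_u\delta(u)>0$.

Now fix $n$ and $t>0$, and write $t=e^{nu}$. Let $M=\min_{p\in[a,b]}[L(p)-pu]$, and choose an integer $k$ such that $[k,k+1]\subseteq[a,b]$ contains a minimizer. Let $\omega_+$ and $\omega_-$ be the states among $\rho,\sigma$ that correspond to $H$ and $L$ on this interval. The minimum of $\varphi_{\omega_-}(p)-pu$ over the interval is $M$, and that of $\varphi_{\omega_+}(p)-pu$ is at least $M+\delta_0$. Take $\ell$ as in Lemma~\ref{lem:ld} for both states. By (i), \eqref{eq:shift} and Lemma~\ref{lem:ld},
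\begin{align*}
K_{\sigma^{\otimes n}}(t)-K_{\rho^{\otimes n}}(t)
=J_k(\omega_+^{\otimes n},t)-J_k(\omega_-^{\otimes n},t)
\geqslant e^{nM}\Big(\tfrac12e^{n\delta_0-\ell\sqrt n/2}-1\Big).
\end{align*}
The right side is non-negative as soon as
\begin{align}\label{eq:n}
n\geqslant\max\Big\{\frac{\ell^2}{\delta_0^2},\ \frac{2\ln2}{\delta_0}\Big\}.
\end{align}
This bound does not depend on $t$, so Theorem~\ref{thm:single} gives $\rho^{\otimes n}\to\sigma^{\otimes n}$ for all such $n$.
\end{proof}

The proof supplies a sufficient number of copies, \eqref{eq:n}, and with it an explicit catalyst. The equivalence of (2) and (3) is not a general feature of resource theories: it fails for pure-state entanglement \cite{feng}. In terms of the measures of Theorem~\ref{thm:range}, we obtain the following.

\begin{proposition}\label{prop:complete}
For any states $\rho$ and $\sigma$, the following holds:
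\par\noindent
(1) Suppose that $\mathcal{T}_{\text{F}}(\rho)\neq\mathcal{T}_{\text{F}}(\sigma)$ and $\mathcal{T}_{\text{w}}(\rho)\neq\mathcal{T}_{\text{w}}(\sigma)$. Then $\rho\cat\sigma$ if and only if $m_p(\rho)<m_p(\sigma)$ for all $p\in[-1,1]$.
\par\noindent
(2) The state $\sigma$ is a limit of states $\sigma_j$ with $\rho\cat\sigma_j$ if and only if $\TGR(\rho)\geqslant\TGR(\sigma)$ for all $\alpha>0$, $\alpha\neq1$, and $z\geqslant|1-\alpha|$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, Lemma~\ref{lem:means} and multiplicativity, $\rho\cat\sigma$ implies
\begin{align}\label{eq:weak}
m_p(\rho)\leqslant m_p(\sigma)\quad\text{for all }p\in[-1,1].
\end{align}
(1) Either side of the claimed equivalence now gives $m_{\pm1}(\rho)<m_{\pm1}(\sigma)$. Hence $b=1$ and $Q_\sigma(0)=1$. If $Q_\rho(0)<1$, then $a=0$, and $m_p(\rho)=0<m_p(\sigma)$ for $p\leqslant0$. If $Q_\rho(0)=1$, then $a=-1$ and $\Gamma(0)=\ln m_0(\sigma)-\ln m_0(\rho)$. In both cases $\Gamma(p)$ has the sign of $m_p(\sigma)-m_p(\rho)$ on $(a,b)$, and Theorem~\ref{thm:main} gives the claim.
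\par\noindent
(2) By \eqref{eq:az} and continuity at $p=0$, the stated inequalities are equivalent to \eqref{eq:weak}. They pass to limits of target states because $m_p$ is upper semicontinuous. Conversely, assume \eqref{eq:weak}. The case $\sigma=f_1$ is trivial. Otherwise $m_p(\sigma)\leqslant m_1(\sigma)<1$, and by concavity the state $\sigma_\varepsilon=(1-\varepsilon)\sigma+\varepsilon f_1$ satisfies
\begin{align*}
m_p(\sigma_\varepsilon)\geqslant(1-\varepsilon)m_p(\sigma)+\varepsilon>m_p(\rho)
\end{align*}
for $p\in[-1,1]$ and $0<\varepsilon<1$. By part (1), $\rho\cat\sigma_\varepsilon$.
\end{proof}

The next two examples show that single-copy, exact catalytic and approximate catalytic conversion are all different, and that the measures with $\alpha>1$ are needed. Both use the qutrit state
\begin{align*}
\rho_{x,c}=x\ket{\zeta}\bra{\zeta}+(1-x)\ket{\chi}\bra{\chi},
\end{align*}
where the unit vectors satisfy $|\langle\zeta|f_1\rangle|^2=c$ and $\langle\chi|\zeta\rangle=\langle\chi|f_1\rangle=0$. It has $Q_{\rho_{x,c}}(p)=c\,x^p$.

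\begin{example}\label{ex:cat} A conversion that needs a catalyst.
\par
Let $\sigma=\frac9{10}\ket{1}\bra{1}+\frac1{10}\ket{2}\bra{2}$ on a qubit, so that $Q_\sigma(p)=(3/10)^p\cosh(p\ln3)$. For $\rho=\rho_{3/10,\,24/25}$ we have $Q_\sigma>Q_\rho$ on $\mathbb{R}$. Thus $(a,b)=(0,1)$ and $\rho\cat\sigma$. However,
\begin{align*}
K_\rho(1/10)=\frac{18}{25}>\frac7{10}=K_\sigma(1/10),
\end{align*}
so $\rho\not\to\sigma$. In particular, the $\alpha$-$z$ measures are not complete for a single copy.

For $\rho'=\rho_{3/10,\,1}$ we have $m_p(\rho')=3/10<m_p(\sigma)$ for all $p>0$. Every measure $\TGR$ with $\alpha<1$ is therefore strictly larger on $\rho'$ than on $\sigma$. Nevertheless $m_{-1}(\sigma)=9/50<m_{-1}(\rho')$, so catalytic conversions of $\rho'$ cannot even approach $\sigma$.
\end{example}

\begin{example} An obstruction outside the monotone range.
\par
Let $\rho=\rho_{2/5,\,5/7}$. Let $\sigma$ be a qubit state with eigenvalues $1/5$ and $4/5$, and with $w_\sigma(1/5)=6/7$. Then
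\begin{align*}
Q_\sigma(p)-Q_\rho(p)=\frac{(2^p-2)(2^p-3)}{7\cdot5^p}.
\end{align*}
Hence \eqref{eq:weak} holds, with equality only at $p=1$, and catalytic conversions of $\rho$ come arbitrarily close to $\sigma$. But $(a,b)=(0,2)$, and $\Gamma(p)<0$ for $\log_23<p<2$. No catalyst achieves $\sigma$ exactly. The obstruction occurs at values of $p$ for which $m_p$ is not monotone.
\end{example}

We next determine the zero-error conversion rate
\begin{align*}
r(\rho\to\sigma)=\sup\{l/n:\ l\geqslant0,\ n\geqslant1,\ \rho^{\otimes n}\to\sigma^{\otimes l}\}.
\end{align*}
It is infinite if $\sigma=f_1$ or $\bra{f_1}\rho\ket{f_1}=0$.

\begin{proposition}\label{prop:rate}
If $\sigma\neq f_1$ and $\bra{f_1}\rho\ket{f_1}>0$, then
\begin{align*}
r(\rho\to\sigma)=\inf\Big\{\frac{\mathcal{R}_p(\rho)}{\mathcal{R}_p(\sigma)}:\ p\in[-1,1],\ \mathcal{R}_p(\rho)<\infty\Big\},
\end{align*}
where a ratio with infinite denominator is zero.
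\end{proposition}

\begin{proof}
Call the infimum $r_0$. The denominators are at least $\mathcal{R}_1(\sigma)>0$ and $p=1$ is admissible, so $r_0<\infty$. Each $\mathcal{R}_p$ is additive and monotone, which gives $r(\rho\to\sigma)\leqslant r_0$.

Let $0<l/n<r_0$. If $Q_\rho(0)=1$, then $\infty>n\mathcal{R}_p(\rho)>l\mathcal{R}_p(\sigma)$ on $[-1,1]$, and $\rho^{\otimes n}\cat\sigma^{\otimes l}$ by Proposition~\ref{prop:complete}(1). If $Q_\rho(0)<1$, then $\ln Q_\rho<0$ on $[0,1]$. Also $\ln Q_\rho\leqslant r_0\ln Q_\sigma$ on $(0,1]$, and at $0$ by continuity. Therefore
\begin{align*}
l\ln Q_\sigma(p)\geqslant\frac{l}{r_0}\ln Q_\rho(p)>n\ln Q_\rho(p),\qquad 0\leqslant p\leqslant1 .
\end{align*}
So the pair $\rho^{\otimes n},\sigma^{\otimes l}$ has $(a,b)=(0,1)$ and $\Gamma>0$. In either case, Theorem~\ref{thm:main} gives $\rho^{\otimes nj}\to\sigma^{\otimes lj}$ for all large $j$.
\end{proof}

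Rugosity is additive under tensor products, and we can now describe all measures with this property. Let $\mathcal{S}$ be the set of states, in all dimensions, whose support contains $\ket{f_1}$. It contains all states of full rank and is closed under tensor products and free operations. The passage from a many-copy theorem to an integral representation follows the method of Mu \textit{et al.} \cite{mu}.

\begin{proposition}\label{prop:additive}
A function $\mathcal{A}:\mathcal{S}\to\mathbb{R}$ satisfies (T2) and $\mathcal{A}(\rho\otimes\sigma)=\mathcal{A}(\rho)+\mathcal{A}(\sigma)$ if and only if
\begin{align*}
\mathcal{A}(\rho)=\int_{[-1,1]}\mathcal{R}_p(\rho)\,d\xi(p)
\end{align*}
for a finite non-negative Borel measure $\xi$. The measure $\xi$ is unique, and $\mathcal{A}$ then also satisfies (T1) and (T3).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:means}, every such integral is additive and satisfies (T1)--(T3). For the converse, regard $\mathcal{R}(\rho):p\mapsto\mathcal{R}_p(\rho)$ as an element of $C[-1,1]$. The state $\eta=e^{-1}f_1+(1-e^{-1})f_\perp$ has $\mathcal{R}(\eta)=1$.

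Suppose that $\mathcal{R}(\rho)\geqslant\mathcal{R}(\sigma)$ pointwise. For each $l$, Proposition~\ref{prop:complete}(1) and Theorem~\ref{thm:main} convert some tensor power of $\rho^{\otimes l}\otimes\eta$ into the same power of $\sigma^{\otimes l}$. Hence $l\mathcal{A}(\rho)+\mathcal{A}(\eta)\geqslant l\mathcal{A}(\sigma)$, and letting $l\to\infty$ gives $\mathcal{A}(\rho)\geqslant\mathcal{A}(\sigma)$.

The functions $v=[\mathcal{R}(\rho)-\mathcal{R}(\sigma)]/n$, with $\rho,\sigma\in\mathcal{S}$ and integer $n\geqslant1$, form a rational vector space $V$ containing $1$. Set $\Lambda(v)=[\mathcal{A}(\rho)-\mathcal{A}(\sigma)]/n$. If $v\geqslant v'$, where $v'$ is built from $\rho',\sigma',n'$, apply the previous paragraph to $\rho^{\otimes n'}\otimes(\sigma')^{\otimes n}$ and $\sigma^{\otimes n'}\otimes(\rho')^{\otimes n}$. This gives $\Lambda(v)\geqslant\Lambda(v')$. Thus $\Lambda$ is well defined, order-preserving and $\mathbb{Q}$-linear, and consequently $|\Lambda(v)|\leqslant\Lambda(1)\norm{v}_\infty$.

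Extend $\Lambda$ by continuity to the real subspace $\overline V$, and then by the Hahn--Banach theorem to $C[-1,1]$, keeping the norm $\Lambda(1)$. A functional whose norm equals its value at $1$ is positive. The Riesz representation theorem now yields $\xi$.

For uniqueness, let $\nu$ be the difference of two representing measures. Given $s\in\mathbb{R}$, choose $x>0$ with $x(1+e^s)<1$. Take a qutrit state with eigenvalues $x$, $xe^s$, $1-x-xe^s$, whose eigenvectors have squared overlaps $1-\varepsilon$, $\varepsilon$, $0$ with $\ket{f_1}$. For this state,
\begin{align*}
\mathcal{R}_p=-\ln x-\frac1p\ln\big[1+\varepsilon(e^{ps}-1)\big],
\end{align*}
understood by continuity at $p=0$. Its integral against $\nu$ vanishes. Differentiating at $\varepsilon=0$, and then in $s$, gives $\int e^{ps}\,d\nu(p)=0$ for all $s$. All moments of $\nu$ therefore vanish, and $\nu=0$.
\end{proof}

\section{Conversion Witnesses}

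A texture witness in the sense of \cite{chenlei} is a Hermitian operator $W$ with $\operatorname{Tr}(Wf_1)\geqslant0$. A negative expectation value shows that a state cannot be prepared from $f_1$ by free operations. We extend this notion to an arbitrary initial state.

\begin{definition}
A Hermitian operator $W$ on a system is a \textbf{conversion witness} for $\rho$ if $\operatorname{Tr}(W\omega)\geqslant0$ for every state $\omega$ of that system with $\rho\to\omega$.
\end{definition}

For $\rho=f_1$ this is a texture witness. By convex separation, every unreachable state is detected by some conversion witness. Theorem~\ref{thm:single} shows that an explicit rank-one projector, shifted by a constant, is always enough.

\begin{theorem}\label{thm:witness}
For any state $\rho$, any $t>0$ and any unit vector $\ket{\psi}$ of the output system,
\begin{align*}
W_{t,\psi}=\ket{\psi}\bra{\psi}+\Big(t-\frac{|\langle\psi|f_1\rangle|^2}{G_\rho(t)}\Big)I
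\end{align*}
is a conversion witness for $\rho$. If $\rho\not\to\sigma$, then $\operatorname{Tr}(W_{t,\psi}\sigma)<0$ for some $t>0$ and $\ket{\psi}\propto(\sigma+tI)^{-1}\ket{f_1}$.
\end{theorem}

\begin{proof}
If $\rho\to\omega$, then $G_\omega(t)\leqslant G_\rho(t)$, so \eqref{eq:EG} gives $f_1/G_\rho(t)\leqslant\omega+tI$. Taking the expectation value in $\ket{\psi}$ yields $\operatorname{Tr}(W_{t,\psi}\omega)\geqslant0$.

If $\rho\not\to\sigma$, Theorem~\ref{thm:single} provides $t>0$ with $G_\sigma(t)>G_\rho(t)$. Let $\ket{v}=(\sigma+tI)^{-1}\ket{f_1}$ and $\ket{\psi}=\ket{v}/\norm{v}$. Then
\begin{align*}
\norm{v}^2\operatorname{Tr}(W_{t,\psi}\sigma)
=\bra{v}(\sigma+tI)\ket{v}-\frac{|\langle v|f_1\rangle|^2}{G_\rho(t)}
=G_\sigma(t)-\frac{G_\sigma(t)^2}{G_\rho(t)}<0 .
\end{align*}
\end{proof}

\begin{example} A witness for Example~\ref{ex:cat}.
\par
At $t=1/10$ we have $G_\rho(t)=14/5$ and $\ket{\psi}=(\ket{1}+5\ket{2})/\sqrt{26}$. Hence
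\begin{align*}
W_{t,\psi}=\ket{\psi}\bra{\psi}-\frac{67}{455}I,\qquad \operatorname{Tr}(W_{t,\psi}\sigma)=-\frac{3}{182}.
\end{align*}
The statistics of one two-outcome measurement thus separate $\sigma$, which can be reached with a catalyst, from every qubit state that can be reached from $\rho$ without one.
\end{example}

\section{Conclusion}

We have determined when one state can be converted into another by texture-free operations. For a single copy, the measures $\mathcal{T}^{\text{K}}_t$ are complete, and every impossible conversion has a witness built from one rank-one projector. Exact catalytic conversion and exact many-copy conversion coincide, and both are decided by the positivity of $\Gamma$ between two consecutive poles. The $\alpha$-$z$ measures are valid precisely for $z\geqslant|1-\alpha|$. On this range they characterize approximate catalysis, give the zero-error rates, and generate all additive measures on $\mathcal{S}$. The proofs use only that the free state is pure. They therefore apply equally to texture relative to any pure reference state \cite{greenwood}, and to zero-temperature Gibbs-preserving maps with a nondegenerate ground state \cite{ng}.

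Three questions are not addressed here: (1) the optimal success probability of a conversion that cannot be done deterministically; (2) the smallest dimension of a catalyst, for which \eqref{eq:n} gives only an upper bound; and (3) the extension of Theorem~\ref{thm:main} to a mixed reference state.

\section*{Data availability statement}
This work is theoretical and involves no data or numerical computation.

\end{document}
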